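\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\vol}{vol}
\newcommand{\eps}{\varepsilon}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\K{\mathcal{K}}
\def\wK{\widetilde{\mathcal{K}}}
\def\U{\mathcal{U}}
\def\CC{\mathcal{C}}
\def\Per{\mathcal{P}}
\def\HH{\mathcal{H}^{d-1}}
\def\one{\mathbf{1}}

\begin{document}

\title{Large deviations for the maximal flow through tilted cylinders:\\ a sharp criterion in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the edges of $\ZZ^d$, $d\geq 2$, i.i.d.\ capacities with an arbitrary law on $[0,\infty)$. We study the maximal flow through a cylinder of any orientation, with sides of order $n$ and a height that diverges at any speed. We prove, with no moment assumption, that its lower large deviations at surface order are governed by a convex rate function. We then give a necessary and sufficient condition on the law and the height for the corresponding large deviation principle. The principle was known in the plane and for flat or straight cylinders under moment assumptions, and in a fixed domain for bounded capacities.
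\end{abstract}

\noindent{\it AMS subject classifications:} Primary 60K35; secondary 60F10, 82B43.

\noindent{\it Keywords:} First passage percolation, maximal flow, large deviation principle.

\section{Introduction}

Think of $\ZZ^d$ as a porous medium in which an edge $e$ lets at most $t(e)$ units of fluid pass, the $t(e)$ being independent with distribution function $F$ on $[0,\infty)$. Cut out a box, not necessarily parallel to the axes, whose base has sides of order $n$ and whose height is $2h(n)$. The maximal flow $\phi_n$ between its bottom and its top is typically proportional to $n^{d-1}$. How unlikely is it that the proportionality constant takes another value? One weak surface is enough to decrease the flow, so this should have a cost of order $n^{d-1}$. To increase the flow, extra fluid must be carried along the whole height. This should be much more expensive, unless very large capacities are cheap.

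The first estimates are due to Grimmett and Kesten \cite{GK}, for straight rectangles. Rossignol and Th\'eret proved a large deviation principle of speed $n^{d-1}$ for flat or straight cylinders under exponential moment assumptions \cite{RT10}. In \cite{RT13} they treated tilted cylinders in dimension two, assuming $\log h(n)=o(n)$, a finite mean, and either an exponential moment or $h(n)/n\to\infty$. Their proof uses planar duality, and they asked for a simple proof in higher dimensions. For a fixed domain of $\RR^d$, which for cylinders means that $h(n)$ is proportional to $n$, Cerf and Th\'eret \cite{CTl,CTu} found the order of the deviations under an exponential moment. Dembin and Th\'eret \cite{DT} then proved the large deviation principle in a fixed domain for bounded capacities.

We treat cylinders in all dimensions, for all laws and all diverging heights. The lower tail has a rate function whatever $F$ is. This function is convex and is positive below the limit of the rescaled flow. The large deviation principle, with a rate function that is infinite above this limit as in the works just cited, holds if and only if
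\[
h(n)\inf_{0<x\leq n^{d-1}}\frac{1-\log\PP[t(e)\geq x]}{x}\longrightarrow\infty .
\]
For instance, let $h(n)$ be proportional to $n$. If $d=2$, the principle holds for every law. If $d\geq3$, it holds exactly when $t(e)^{(d-2)/(d-1)}$ has exponential moments of all orders. The criterion comes from matching bounds on the order of the upper large deviations. For Weibull tails and flat cylinders, we also compute the rate function that appears when the criterion fails.

Section \ref{s:not} contains the definitions and the statements. The lower tail is studied in section \ref{s:low}. The upper tail and the large deviation principle are the subject of section \ref{s:ldp}.

\section{Notations, background and main results}\label{s:not}

\subsection{Maximal flows in cylinders}\label{s:def}

An edge is \emph{in} $U\subset\RR^d$ if both its endpoints are. A \emph{boundary vertex} of $U$ is a vertex of $U$ with a neighbour outside $U$. For $S\subset\ZZ^d$, let $\partial_US$ be the set of edges in $U$ with exactly one endpoint in $S$. A subset of $\RR^d$ is identified with its lattice points when it plays the role of $S$. The capacity of a set of edges is $V(E)=\sum_{e\in E}t(e)$, and $t$ denotes a variable of law $F$. We write $\widehat S$ for the union of the closed unit cubes centred at the points of $S$. The \emph{plaquette} of an edge is the common face of the cubes centred at its endpoints.

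Let $A$ be a closed non-degenerate hyperrectangle of dimension $d-1$, with area $|A|$ and unit normal $v$. The \emph{height} of a point is its signed distance, in the direction $v$, to the hyperplane of the base under consideration. Put $\cyl(A,h)=A+[-h,h]v$ and $Z=A+\RR v$. The top $T$ and the bottom $B$ of $\cyl(A,h)$ consist of its vertices that are joined to the outside by an edge meeting $A+hv$, respectively $A-hv$. By the max-flow min-cut theorem, the maximal flow from $B$ to $T$ is
\begin{equation}\label{e:phi}
\phi(A,h)=\min\{V(\partial_{\cyl(A,h)}S):\ B\subset S,\ S\cap T=\emptyset\}.
\end{equation}
We always extend such a set $S$ to $Z$ by including the vertices of height less than $-h$ and excluding those of height more than $h$. Then $\partial_ZS=\partial_{\cyl(A,h)}S$.

Call $S$ \emph{admissible} in $\cyl(A,h)$ if it contains all boundary vertices of negative height and none of positive height. The minimum of $V(\partial_{\cyl(A,h)}S)$ over admissible sets is denoted by $\tau(A,h)$.

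For each unit vector $w$, fix a unit $(d-1)$-cube $A_w$ centred at $0$ and normal to $w$. Put
\[
Q_w=\cyl(A_w,1/2),\qquad H_w=\{x:x\cdot w\leq0\},\qquad \tau_r(w)=\tau(rA_w,r/2)\quad(r\in\NN).
\]
From now on $A$, $v$ and $h:\NN\to(0,\infty)$ are fixed, and
\[
\phi_n=\phi(nA,h(n)),\qquad a_n=n^{d-1}|A|.
\]
The positive constants $c,C$ may change from line to line and never depend on $n$.

\subsection{Background}

Let $p_c$ be the critical parameter of bond percolation on $\ZZ^d$, and let $F^M$ be the law of $\min(t,M)$. In the next theorem, (i) and (ii) are from \cite{RT18}, and (iii) is from \cite{RT10}.

\begin{thm}\label{t:nu}
For every $F$ and every unit vector $w$ there is a finite constant $\nu(w)=\nu_F(w)$ with the following properties.
\begin{enumerate}
\item[(i)] $\nu_F(w)=\lim_{M\to\infty}\nu_{F^M}(w)$, and $\nu_F(w)>0$ if and only if $F(0)<1-p_c$.
\item[(ii)] $r^{1-d}\phi(rA_w,\sqrt r)\to\nu(w)$ almost surely.
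\item[(iii)] If $F(0)<1-p_c$, $\EE t<\infty$ and $\lambda<\nu(w)$, then $\limsup_r r^{1-d}\log\PP[\tau_r(w)\leq\lambda r^{d-1}]<0$.
\end{enumerate}
\end{thm}

We extend $\nu$ to $\RR^d$ by positive homogeneity. We also need a classical fact of supercritical percolation; see \cite[section 7.4]{Gr} and \cite{AP}.

\begin{thm}\label{t:perc}
Let $p>p_c$. With probability tending to $1$ as $L\to\infty$, bond percolation of parameter $p$ restricted to a cube of side $7L$ has at most one open cluster of $\ell^\infty$-diameter at least $L$.
\end{thm}

For a set $E$ of finite perimeter, $\partial^*E$ is its reduced boundary and $n_E$ its outer normal. We use the Gauss--Green formula, the relative isoperimetric inequality in a box, and the $L^1$-compactness of the subsets of a box with perimeter at most $C$. We also use De Giorgi's blow-up theorem. It implies that, for $x\in\partial^*E$, $w=n_E(x)$, $Q=x+rQ_w$ and any continuous $g$,
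\begin{equation}\label{e:DG}
r^{-d}\vol\big((E\triangle(x+H_w))\cap Q\big)\to0,\qquad
r^{1-d}\int_{\partial^*E\cap Q}g(n_E)\,d\HH\to g(w)
\end{equation}
as $r\to0$. All these results are in \cite{Ma}. Finally we use Vitali's theorem \cite[Theorem 1.10]{Fa}: if every point of $X$ lies in members of arbitrarily small positive diameter of a family of closed sets, then there are disjoint members $U_i$ such that $\sum_i(\operatorname{diam}U_i)^{d-1}=\infty$ or $\HH(X\setminus\bigcup_iU_i)=0$.

\subsection{Main results}

Define
\[
\psi(x)=-\log\PP[t\geq x],\qquad m_n=\min\Big\{1,\ \inf_{0<x\leq n^{d-1}}\frac{1+\psi(x)}{x}\Big\}.
\]
The following conditions will be used. Note that (T1) implies (T2).
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|}
\hline
\multicolumn{1}{|c|}{Conditions on $h$}&\multicolumn{1}{c|}{Conditions on $h$ and the tail of $F$}\\
\hline
(H1)\quad $h(n)\to\infty$&(T1)\quad $h(n)m_n\to\infty$\\
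(H2)\quad $\frac{h(n)}n\to\rho\in[0,\infty]$, $\frac{\log h(n)}{a_n}\to\beta\in[0,\infty]$&(T2)\quad $\log(1/m_n)=O(h(n))$\\
\hline
\end{tabular}
\end{center}
\emph{We assume (H1) and (H2) throughout, and we assume nothing on $F$ unless we say so.}

For $\lambda\geq0$ and a unit vector $w$, let
\[
I_w(\lambda)=\lim_{\eps\downarrow0}\,\liminf_{r\to\infty}\frac{-1}{r^{d-1}}\log\PP[\tau_r(w)\leq(\lambda+\eps)r^{d-1}].
\]
For $w\neq0$ and $s>0$, put
\[
I(\lambda,w)=|w|\,I_{w/|w|}(\lambda/|w|),\qquad \nu_s(w)=\inf_{\lambda\geq0}\{s\lambda+I(\lambda,w)\},\qquad\nu_s(0)=0.
\]
The function $\nu_s$ is the analogue of the annealed surface tension studied by Wouts \cite{Wo} in the dilute Ising model. For $\rho>0$, let $\U_\rho$ be the set of continuous piecewise affine functions $u:A\to\RR$ with $\max|u|<\rho$, and let $\U_0=\{0\}$. The pieces are always finitely many polytopes. For a function $N$ on $\RR^d$, and for $\lambda\geq0$, set
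\[
\Phi_\rho(N)=\inf_{u\in\U_\rho}\frac1{|A|}\int_AN(v-\nabla u),\qquad
K_\rho(\lambda)=\sup_{s>0}\{\Phi_\rho(\nu_s)-s\lambda\}.
\]
Let $\lambda_\rho=\inf\{\lambda:K_\rho(\lambda)<\infty\}$. If $\beta<\infty$, put $\wK=(K_\rho-\beta)^+$. If $\beta=\infty$, let $\wK$ be $+\infty$ on $[0,\lambda_\rho)$ and $0$ on $[\lambda_\rho,\infty)$. Both $K_\rho$ and $\wK$ are non-negative, convex, non-increasing and right-continuous. Finally, let $\eta=\inf\{\lambda:\wK(\lambda)=0\}$.

\begin{thm}[Lower large deviations]\label{t:low}
For every $\lambda\geq0$ other than $\lambda_\rho$,
\[
\lim_{n\to\infty}\frac1{a_n}\log\PP[\phi_n\leq\lambda a_n]=-\wK(\lambda).
\]
The function $K_\rho$ vanishes exactly on $[\Phi_\rho(\nu),\infty)$. In particular $\eta$ is finite, and $\eta=\Phi_\rho(\nu)$ if $\beta=0$.
\end{thm}

\begin{thm}[Large deviation principle]\label{t:ldp}
Let $\K=\wK$ on $[0,\eta]$ and $\K=+\infty$ on $(\eta,\infty)$. Then $\K$ is a convex good rate function which vanishes only at $\eta$. The sequence $(\phi_n/a_n)$ satisfies the large deviation principle of speed $a_n$ with rate function $\K$ if and only if (T1) holds.
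\end{thm}

\begin{thm}[Upper large deviations]\label{t:up}
Let $\lambda>\Phi_\rho(\nu)$. There are $c,C>0$ such that, for large $n$:
\begin{enumerate}
\item[(i)] if (T2) holds, then $\PP[\phi_n\geq\lambda a_n]\leq\exp(-c\,a_nh(n)m_n)$;
\item[(ii)] if $t$ is unbounded, then $\PP[\phi_n\geq\lambda a_n]\geq\exp(-C\,a_nh(n)m_n)$.
\end{enumerate}
\end{thm}

\begin{thm}[At and below the threshold]\label{t:wei}
Suppose that $\rho=0$ and that $\psi(x)\sim bx^\alpha$ as $x\to\infty$, with $b>0$ and $0<\alpha<1$. Then, for every $x>0$,
\begin{equation}\label{e:wei}
\lim_{n\to\infty}\frac{1}{h(n)a_n^\alpha}\log\PP[\phi_n\geq(\nu(v)+x)a_n]=-\frac{2bx^\alpha}{\|v\|_\infty}.
\end{equation}
If moreover $h(n)a_n^{\alpha-1}\to\zeta\in[0,\infty)$, then $(\phi_n/a_n)$ satisfies the large deviation principle of speed $a_n$ with rate function
\[
\lambda\longmapsto K_0(\lambda)+\frac{2b\zeta}{\|v\|_\infty}\big((\lambda-\nu(v))^+\big)^\alpha .
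\]
\end{thm}

\subsection{Comments on the hypotheses}

Condition (H2) only names two limits. The four theorems and their proofs remain valid when $n$ runs through a subsequence, and (H2) can always be obtained by extraction. When $d=2$, Jensen's inequality allows one to take $u$ affine in formula \eqref{e:primal} below, which gives the infimum over angles found in \cite{RT13}.

Condition (T1) is explicit in the usual cases.

\begin{cor}
The large deviation principle of Theorem \ref{t:ldp} holds if $t$ has an exponential moment. It holds for every $F$ if $\liminf h(n)/n^{d-1}>0$. If $d\geq3$ and $0<\rho<\infty$, it holds if and only if
\[
\EE\exp\big(\gamma\,t^{(d-2)/(d-1)}\big)<\infty\qquad\text{for all }\gamma>0 .
\]
\end{cor}

\begin{proof}
An exponential moment gives $\inf_nm_n>0$. Since $\psi(x)\to\infty$, we always have $n^{d-1}m_n\to\infty$, which gives the second claim. In the third case, put $\sigma=(d-2)/(d-1)$. The moment condition means that $\psi(x)/x^\sigma\to\infty$, and (T1) means that $nm_n\to\infty$. The latter implies the former, by taking $x=n^{d-1}$ and using the monotonicity of $\psi$. The converse holds because $x^{\sigma-1}\geq1/n$ for $x\leq n^{d-1}$.
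\end{proof}

For a Pareto law, (T1) reads $h(n)\log n/n^{d-1}\to\infty$. In dimension two, this is the condition shown to be necessary, for straight rectangles, in \cite{RT13}. For the laws of Theorem \ref{t:wei}, (T1) means that $h(n)a_n^{\alpha-1}\to\infty$. If $d=2$, a finite limit $\zeta$ forces $\rho=0$, so all regimes are covered for these laws. In the other cases where (T1) fails we do not identify a rate function for the upper tail. Nor do we consider the general domains of \cite{DT}.

Condition (T2) holds for every $F$ when $\liminf h(n)/\log n>0$. In that case the bounds of Theorem \ref{t:low} and of Theorem \ref{t:up} (or \eqref{e:layers} if $\beta>0$) are summable, so $\phi_n/a_n\to\eta$ almost surely. For smaller heights some condition on $F$ is needed; see the end of section \ref{s:uld}.

\section{Lower large deviations}\label{s:low}

We obtain the lower bound by gluing cutsets along the graph of a function $u$. For the upper bound we estimate Laplace transforms. The two bounds match because $I$ is jointly convex.

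\subsection{Technical lemmas}

We begin with a version of the gluing construction of \cite{RT10,RT13}. Let $D$ be $Z$ or one of the cubes $Q_w$. A closed set $G\subset D$ is \emph{polyhedral} if its boundary $\Sigma$ relative to $D$ is a finite union of compact convex $(d-1)$-dimensional polytopes $P_j$ with the following property. Every point in the relative interior of $P_j$ is interior to $D$, lies on no other $P_i$, and has a neighbourhood in which $G$ is a half-space with outer unit normal $w_j$.

\begin{lem}\label{l:glue}
Let $G$ be polyhedral. There is $C_G$ such that, given integers $r_j\geq10d$, the following holds for some $L$, all large $n$ and all $y\in\RR^d$. There are disjoint cubes, called cells, and a set $R_0$ of edges, none of which is in a cell, such that:
\begin{enumerate}
\item[(i)] the cells are, for each $j$, at most $|P_j|(n/r_j)^{d-1}$ integer translates of $r_jQ_{w_j}$, and $\card R_0\leq C_Gn^{d-1}/\min_jr_j$;
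\item[(ii)] the cells and $R_0$ lie within distance $L$ of $y+n\Sigma$, and the cells are at distance more than $1$ from the complement of $y+nD$;
\item[(iii)] if $S$ is admissible in each cell $Q$ and agrees with $y+nG$ outside the cells, then $\partial_{y+nD}S\subset R_0\cup\bigcup_Q\partial_QS$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a compact convex polytope $P_j'$ in the relative interior of $P_j$ with $|P_j\setminus P_j'|\leq1/\min_ir_i$. Tile the hyperplane of $y+nP_j$ by translates of $(r_j+4d)A_{w_j}$, and keep the tiles contained in $y+nP_j'$. For each of them, take the translate of $r_jQ_{w_j}$ centred at a lattice point nearest to the centre of the tile. For large $n$ these cubes are disjoint. They are at distance of order $n$ from the other faces and from the complement of $y+nD$.

Let $R_0$ consist of the edges in $y+nD$ that are in no cell and are at distance at most $d$ from $y+n\Sigma$. Such an edge is within bounded distance of the relative boundary of a kept tile, or of the part of the surface not covered by these tiles. A tile of type $j$ accounts for at most $Cr_j^{d-2}$ edges, with $C$ depending only on $d$. The uncovered part accounts for at most $Cn^{d-1}\sum_j|P_j\setminus P_j'|+O(n^{d-2})$ edges. This gives (i) and (ii).

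Consider an edge in $y+nD$ that is neither in a cell nor in $R_0$. If an endpoint belongs to a cell, it is a boundary vertex of that cell. It is at distance more than $d$ from the face, so it lies strictly on the same side of the face and of the middle hyperplane of the cell. Hence $S$ agrees with $y+nG$ at both endpoints. The edge does not meet $y+n\Sigma$, so it is not in $\partial_{y+nD}S$.
\end{proof}

Fix $M_1$ such that $F(M_1)\geq1/2$.

\begin{lem}\label{l:cost}
Let $G$ be polyhedral, let $\lambda_j$ satisfy $I_{w_j}(\lambda_j)<\infty$, and let $\eps>0$. There is $L$ such that, for large $n$ and all $y$, there is an event with the following properties. It depends only on the edges within distance $L$ of $y+n\Sigma$. Its probability is at least $\exp(-n^{d-1}(\sum_j|P_j|I_{w_j}(\lambda_j)+\eps))$. On this event, some $S$ satisfies
\[
V(\partial_{y+nD}S)\leq n^{d-1}\Big(\sum_j|P_j|\lambda_j+\eps\Big)
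\]
and agrees with $y+nG$ at the boundary vertices of $y+nD$ and at distance more than $L$ from $y+n\Sigma$.
\end{lem}

\begin{proof}
Given $\eps'>0$, there are arbitrarily large $r_j$ such that the event $\tau_{r_j}(w_j)\leq(\lambda_j+\eps')r_j^{d-1}$ has probability at least $\exp(-r_j^{d-1}(I_{w_j}(\lambda_j)+\eps'))$. Require the translate of this event in each cell, and require $t(e)\leq M_1$ on $R_0$. These requirements are independent. Lemma \ref{l:glue} gives the result when $\eps'$ is small and all $r_j$ are large.
\end{proof}

\begin{lem}\label{l:conv}
If the non-zero vectors $w_1,w_2$ do not point in opposite directions, then
\[
I(\lambda_1+\lambda_2,w_1+w_2)\leq I(\lambda_1,w_1)+I(\lambda_2,w_2).
\]
For each $s>0$, the function $\nu_s$ is finite, positively homogeneous and convex on $\RR^d$.
\end{lem}

\begin{proof}
The set $H_w$ is admissible in $rQ_w$ and has at most $Cr^{d-1}$ boundary edges there. Hence $I_w(\lambda_*)\leq C\log2$ for all unit vectors $w$, where $\lambda_*=CM_1$. In particular $\nu_s$ is finite.

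To prove the inequality, we may assume that $w=w_1+w_2$ is a unit vector and that the right side is finite. Let $J$ be the rotation by $\pi/2$ in a plane containing $w_1$ and $w_2$. For small $\gamma>0$, consider the infinite broken line through $0$ whose steps are alternately $\gamma Jw_1$ and $\gamma Jw_2$. Its product with the orthogonal complement of the plane bounds a set $G_\gamma$ that agrees with $H_w$ outside a slab of width $O(\gamma)$. The faces of the $i$-th kind have outer normal $w_i/|w_i|$, and have area $|w_i|$ per unit area of $w^\perp$.

Let $G$ be the polyhedral subset of $Q_w$ equal, up to a null set, to $G_\gamma$ in $(1-\gamma)Q_w$ and to $H_w$ elsewhere. Its faces of the $i$-th kind have total area $|w_i|+O(\gamma)$, and we give them the value $\lambda_i/|w_i|$. The other faces have total area $O(\gamma)$, and we give them the value $\lambda_*$. For $y=0$, the set provided by Lemma \ref{l:cost} is admissible in $nQ_w$. The inequality follows as $n\to\infty$ and then $\eps,\gamma\to0$.

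Thus $\nu_s(w_1+w_2)\leq\nu_s(w_1)+\nu_s(w_2)$ for these vectors. For opposite directions this follows from homogeneity and $\nu_s\geq0$.
\end{proof}

The next lemma replaces the boundary condition by closeness in volume. The cutting argument is that of Cerf's interface lemma \cite{Ce}, used for flows in \cite{CTl,DT}. We pay for the added edges in probability, so their capacities need no moment. Define
\[
X_r^\gamma(w)=\min\{V(\partial_{rQ_w}S):\ \card((S\triangle H_w)\cap rQ_w\cap\ZZ^d)\leq\gamma r^d\}.
\]

\begin{lem}\label{l:loc}
For every unit vector $w$ and all $s,\eps>0$ there is $\gamma>0$ such that, for large $r$,
\[
\EE e^{-sX_r^\gamma(w)}\leq\exp\big(-r^{d-1}(\nu_s(w)-\eps)\big).
\]
\end{lem}

\begin{proof}
Write $\tau_r=\tau_r(w)$. For $\delta>0$ and $k\in\NN$,
\[
\EE e^{-s\tau_r}\leq e^{-sk\delta r^{d-1}}+\sum_{i=1}^ke^{-s(i-1)\delta r^{d-1}}\PP[\tau_r\leq i\delta r^{d-1}].
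\]
Taking $\delta$ small and $k$ large gives
\begin{equation}\label{e:lap}
\limsup_{r\to\infty}r^{1-d}\log\EE e^{-s\tau_r}\leq-\nu_s(w).
\end{equation}

Let $\gamma=\kappa^2$ with $\kappa$ small, and let $S$ attain $X_r^\gamma(w)$. For each integer $i\in[(1-\kappa)r,r-2]$, let $W_i$ be the set of edges with exactly one endpoint in $iQ_w$. It has at most $Cr^{d-1}$ elements. Let $D_i\subset W_i$ consist of the edges whose inner endpoint lies in $S\triangle H_w$. An edge belongs to at most two of the $W_i$, so $\sum_i\card D_i\leq4d\kappa^2r^d$. For large $r$ we can therefore choose $i$ with $\card D_i\leq8d\kappa r^{d-1}$.

Let $D_0$ be the set of edges of $\partial_{rQ_w}H_w$ that are not in $(1-\kappa)rQ_w$. It has at most $C\kappa r^{d-1}$ elements. The set $S'$ equal to $S$ in $iQ_w$ and to $H_w$ elsewhere is admissible, and
\[
\partial_{rQ_w}S'\subset\partial_{rQ_w}S\cup D_i\cup D_0 .
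\]
Counting the choices of $i$ and of $D_i\subset W_i$, we see that $D_i\cup D_0$ belongs to a deterministic family $\mathcal D$ of at most $\exp(C\kappa\log(1/\kappa)r^{d-1})$ sets. Each of them has at most $C\kappa r^{d-1}$ edges. Here $C$ depends only on $d$.

For $E\in\mathcal D$, let $\tau_r^E$ be the value of $\tau_r$ after the capacities on $E$ are set to zero. We have shown that $X_r^\gamma(w)\geq\min_{E\in\mathcal D}\tau_r^E$. Moreover $\tau_r\leq\tau_r^E+V(E)$, and these two summands are independent. Hence
\[
\EE e^{-sX_r^\gamma(w)}\leq\sum_{E\in\mathcal D}\EE e^{-s\tau_r^E}
\leq\card\mathcal D\cdot(\EE e^{-st})^{-C\kappa r^{d-1}}\,\EE e^{-s\tau_r}.
\]
We conclude by \eqref{e:lap}, taking $\kappa$ small.
\end{proof}

Finally we bound the size of a cutset. The estimate is a variant of a theorem of Zhang \cite{Zh} (see also \cite[Proposition 4.2]{RT10}), and the idea of the renormalisation is his. We prove the form that we need. For $0<\kappa<1$, let $A^\kappa$ be $A$ shrunk by the factor $\kappa$ about its centre, and let $U^\kappa$ be the interior of $A^\kappa+\RR v$.

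\begin{lem}\label{l:size}
Suppose that $F(0)<1-p_c$. Let $\lambda\geq0$, $\omega>0$ and $0<\kappa<1$. There is $C$ such that, for large $n$, the following holds outside an event of probability at most $h(n)e^{-\omega a_n}$. If $\phi_n\leq\lambda a_n$, then there is $S\subset\ZZ^d$ such that:
\begin{enumerate}
\item[(i)] $V(\partial_{nU^\kappa}S)\leq\lambda a_n$, and $\widehat S$ has perimeter at most $Cn^{d-1}$ in $nU^\kappa$;
\item[(ii)] in $nU^\kappa$, the set $\widehat S$ contains all points below height $-h(n)-C$ and none above $h(n)+C$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof distances are measured in $\ell^\infty$. Call $e$ open if $t(e)>0$. Call a vertex \emph{long} if its open cluster has diameter at least $L$. For $z\in\ZZ^d$, let $\Lambda_z=Lz+\{0,\dots,L-1\}^d$, and let $\Lambda_z^j$ be its $jL$-neighbourhood. Call $z$ \emph{good} if:
\begin{itemize}
\item $\Lambda_z$ contains a long vertex;
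\item any two long vertices of $\Lambda_z^2$ are joined by an open path in $\Lambda_z^3$;
\item no edge in $\Lambda_z^3$ has capacity in $(0,a)$.
\end{itemize}
This event depends only on the edges in $\Lambda_z^3$. By the existence of an infinite cluster and Theorem \ref{t:perc}, its probability is as close to $1$ as we wish if $L$ is large and then $a>0$ is small. The number of $*$-connected sets of $k$ sites containing a given site is at most $C^k$, and the range of dependence does not depend on $L$. We can thus fix $L$ and $a$ so that, for every $k$, with probability at least $1-e^{-k}$, more than half of the sites of each such set are good.

Define $p:\ZZ^d\to\ZZ^d$ as follows. It fixes the long vertices. It sends each other cluster to a single vertex: a long vertex within distance $L$ of the cluster if there is one, and a vertex of the cluster otherwise. Then $\|p(x)-x\|_\infty<2L$. Let $S_0$ attain $\phi_n\leq\lambda a_n$, and put $S_1=p^{-1}(S_0)$. Let $U=nU^{\sqrt\kappa}$, and let $E_1$ be the set of edges of $\partial_{\RR^d}S_1$ whose plaquettes meet $U$. For large $n$, all vertices and blocks considered below lie in $nZ$. We note two facts.

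First, $p$ is constant on clusters that are not long. So an open edge of $E_1$ has long endpoints and belongs to $\partial_{nZ}S_0$. Therefore $V(E_1)\leq\lambda a_n$.

Second, suppose that $\langle x,x'\rangle\in E_1$ has an endpoint in $\Lambda_z$ with $z$ good. Then $p(x)$ and $p(x')$ are long vertices of $\Lambda_z^2$, exactly one of which is in $S_0$. So $\Lambda_z^3$ contains an edge of $\partial_{nZ}S_0$ of capacity at least $a$. There are at most $7^d\lambda a_n/a$ such sites $z$.

The plaquettes of $E_1$ form the boundary of $\widehat S_1$ in $U$. They lie between the heights $\pm(h(n)+C)$, and they separate the two ends of $U$. If a closed subset of $\RR^d$ with finitely many components separates two points, then one of its components does; this is the Phragm\'en--Brouwer property, a consequence of the Mayer--Vietoris sequence. Since $U$ is homeomorphic to $\RR^d$, one component $\Sigma$ of the boundary of $\widehat S_1$ in $U$ separates the two ends. Let $E_2\subset E_1$ be its set of edges. Let $S$ be the set of lattice points in the component of $U\setminus\Sigma$ that contains the lower end. An edge meets no plaquette but its own, so $\partial_US\subset E_2$. It only remains to show that $\card E_2\leq Cn^{d-1}$.

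The set $\Gamma$ of sites $z$ such that $\Lambda_z$ contains an endpoint of an edge of $E_2$ is $*$-connected. It lies in a deterministic set of at most $Cn^{d-1}h(n)$ sites. By the second fact, if $\card\Gamma\geq k_0\geq2\cdot7^d\lambda a_n/a$, then at most half of its sites are good. The probability that such a set exists is at most $Cn^{d-1}h(n)e^{-k_0}$. Take for $k_0$ a large multiple of $n^{d-1}$, and use $\card E_2\leq2dL^d\card\Gamma$.
\end{proof}

\subsection{Lower bound}\label{s:lb}

Define
\begin{equation}\label{e:primal}
\widehat K(\lambda)=\inf\Big\{\frac1{|A|}\int_AI(f,v-\nabla u):\ u\in\U_\rho,\ f\geq0\text{ piecewise constant},\ \frac1{|A|}\int_Af\leq\lambda\Big\}.
\end{equation}
This function is non-increasing, and it is convex by Lemma \ref{l:conv}. Optimising $f$ on each piece of $u$ gives $\inf_\lambda\{s\lambda+\widehat K(\lambda)\}=\Phi_\rho(\nu_s)$. By Legendre duality, $K_\rho$ is the lower semi-continuous envelope of $\widehat K$, that is, $K_\rho(\lambda)=\widehat K(\lambda^+)$.

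Let $\lambda'<\lambda$ with $K_\rho(\lambda')<\infty$, and let $\eps>0$. We can choose $u$ and $f$ such that
\[
\int_Af<\lambda|A|,\qquad\int_AI(f,v-\nabla u)<(K_\rho(\lambda')+\eps/2)|A|.
\]
The subgraph $G\subset Z$ of $u$ is polyhedral, and $\Sigma$ is the graph of $u$. Above a piece on which $f$ and $\nabla u$ are constant, the normal is proportional to $v-\nabla u$ and areas are multiplied by $|v-\nabla u|$. Apply Lemma \ref{l:cost} with the value $f/|v-\nabla u|$ on this face.

By the definition of $\U_\rho$, we have $n\max|u|\leq(1-c)h(n)$ for large $n$. Since $u$ is Lipschitz, there are $k\geq ch(n)$ translates of $n\Sigma$ in the direction $v$ whose $L$-neighbourhoods are disjoint and lie strictly between the heights $\pm(h(n)-1)$. We call these neighbourhoods \emph{layers}. The corresponding $k$ events are independent. Each implies $\phi_n\leq\lambda a_n$ and has probability at least $\exp(-a_n(K_\rho(\lambda')+\eps/2))$. Hence, for large $n$,
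\begin{equation}\label{e:layers}
\PP[\phi_n>\lambda a_n]\leq\exp\Big(-h(n)\,e^{-a_n(K_\rho(\lambda')+\eps)}\Big).
\end{equation}
Since $1-e^{-x}\geq\min(x,1)/2$, we obtain
\begin{equation}\label{e:LB}
\liminf_{n\to\infty}\frac1{a_n}\log\PP[\phi_n\leq\lambda a_n]\geq-\wK(\lambda')\qquad\text{for all }0\leq\lambda'<\lambda .
\end{equation}
When $\beta=\infty$ and $\lambda'=\lambda_\rho$, this follows by applying \eqref{e:layers} at a point of $(\lambda',\lambda)$.

\subsection{Upper bound}\label{s:ub}

We now prove that
\begin{equation}\label{e:UB}
\limsup_{n\to\infty}\frac1{a_n}\log\PP[\phi_n\leq\lambda a_n]\leq-\wK(\lambda)\qquad\text{for all }\lambda\geq0 .
\end{equation}
The first step is a covering argument in the manner of \cite{Ce,CTl,DT}. For an open box $\Omega$ and a set $E$ of finite perimeter in $\Omega$, put $\Per_s(E)=\int_{\partial^*E\cap\Omega}\nu_s(n_E)\,d\HH$. The distance between two sets is the volume of their symmetric difference in $\Omega$.

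\begin{prop}\label{p:cover}
Let $\CC$ be a compact family of sets of finite perimeter in $\Omega$, and let $s,\eps>0$. There is $\gamma>0$ such that, for large $n$, all $y\in\RR^d$ and all $\xi\geq0$,
\[
\PP\Big[\exists S:\ \operatorname{dist}\Big(\frac{\widehat S-y}n,\CC\Big)\leq\gamma,\ V(\partial_{y+n\Omega}S)\leq\xi\Big]
\leq\exp\Big(s\xi-n^{d-1}\big(\inf_\CC\Per_s-\eps\big)\Big).
\]
\end{prop}

\begin{proof}
Fix $E\in\CC$ and $\eps'>0$. Let $\gamma_w$ be given by Lemma \ref{l:loc} for $w,s,\eps'$. Let $x\in\partial^*E\cap\Omega$ and $w=n_E(x)$. By \eqref{e:DG}, every small enough cube $Q=x+rQ_w$ lies in $\Omega$ and satisfies
\begin{gather*}
\vol\big((E\triangle(x+H_w))\cap Q\big)\leq\gamma_wr^d/3,\qquad\HH(\partial^*E\cap Q)\geq r^{d-1}/2,\\
\int_{\partial^*E\cap Q}\nu_s(n_E)\,d\HH\leq(\nu_s(w)+\eps')r^{d-1}.
\end{gather*}
For a disjoint family of such cubes, $\sum r^{d-1}$ is at most twice the perimeter of $E$. So, if $\eps'$ is small, Vitali's theorem gives finitely many disjoint cubes $x_i+r_iQ_{w_i}$ of this kind with
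\[
\sum_i(\nu_s(w_i)-\eps')r_i^{d-1}\geq\Per_s(E)-\eps/2 .
\]
Choose $\gamma_E>0$ smaller than all the numbers $\gamma_{w_i}r_i^d/3$. Let $z_i$ be a lattice point nearest to $y+nx_i$. For large $n$, the cubes $z_i+\lfloor nr_i\rfloor Q_{w_i}$ are disjoint and lie in $y+n\Omega$.

Suppose that $(\widehat S-y)/n$ is within distance $\gamma_E$ of $E$. In the $i$-th cube, $S$ then differs from $z_i+H_{w_i}$ at no more than $\frac23\gamma_{w_i}(nr_i)^d+O(n^{d-1})$ vertices, uniformly in $y$. So, for large $n$, $V(\partial_{y+n\Omega}S)$ is at least a sum of independent variables distributed as $X_{\lfloor nr_i\rfloor}^{\gamma_{w_i}}(w_i)$. These variables do not depend on $S$. By Markov's inequality and Lemma \ref{l:loc}, the probability that such an $S$ exists with $V(\partial_{y+n\Omega}S)\leq\xi$ is at most $\exp(s\xi-n^{d-1}(\Per_s(E)-3\eps/4))$ for large $n$.

Cover $\CC$ by finitely many open balls with centres $E$ and radii $\gamma_E/2$, and let $\gamma$ be the smallest radius. A union bound ends the proof.
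\end{proof}

For fixed $\gamma$ and large $r$ we have $X_r^\gamma(w)\leq\phi(rA_w,\sqrt r)$. Lemma \ref{l:loc} and Theorem \ref{t:nu}(ii) therefore give
\begin{equation}\label{e:snu}
\nu_s\leq s\nu .
\end{equation}
If $F(0)\geq1-p_c$, then $\nu=0$, so $K_\rho=0$ and \eqref{e:UB} is trivial. Assume now that $F(0)<1-p_c$. In the first two cases below we fix $s>0$, $\omega>0$ and $\kappa\in(1/2,1)$, and $S$ is the set given by Lemma \ref{l:size}.

\medskip\noindent\emph{Case 1: $\rho<\infty$.} Here $\beta=0$. Let $\Omega$ be the part of $U^\kappa$ strictly between the heights $\pm(\rho+1)$. Let $\CC$ be the compact family of subsets of $\Omega$ of perimeter at most $C$ that contain all points below height $-\rho$ and none above $\rho$. If $C$ is large, truncation at these two heights shows that $\operatorname{dist}(\widehat S/n,\CC)\to0$, uniformly in $S$.

We compare $E\in\CC$ with a graph. Let $\pi$ be the orthogonal projection on the hyperplane of $A$, and let $\chi$ be a smooth probability density on $v^\perp$ with small support. For $x$ near $A^{\kappa^2}$, put
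\[
u(x)=-\rho-1+\int_E\chi(x-\pi y)\,dy .
\]
This function is smooth and $|u|\leq\rho$. In the Gauss--Green formula for $\nabla u$, the bottom of $\Omega$ contributes $v$, so
\[
v-\nabla u(x)=\int_{\partial^*E\cap\Omega}\chi(x-\pi y)\,n_E(y)\,d\HH(y).
\]
Since $\nu_s$ is convex and homogeneous, it follows that $\int_{A^{\kappa^2}}\nu_s(v-\nabla u)\leq\Per_s(E)$. Let $x_0$ be the centre of $A$. The function $x\mapsto\kappa\,u(x_0+\kappa^2(x-x_0))$ on $A$ can be approximated, together with its gradient, by piecewise affine interpolants, and these belong to $\U_\rho$. Using convexity again, we get
\[
|A|\,\Phi_\rho(\nu_s)\leq\kappa^{3-2(d-1)}\Per_s(E)+(1-\kappa^3)|A|\,\nu_s(v).
\]
Insert this bound in Proposition \ref{p:cover} with $\xi=\lambda a_n$, and add the exceptional probability of Lemma \ref{l:size}. Letting $n\to\infty$, and then $\eps\to0$, $\omega\to\infty$ and $\kappa\to1$, we bound the left side of \eqref{e:UB} by $s\lambda-\Phi_\rho(\nu_s)$. It remains to optimise over $s$.

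\medskip\noindent\emph{Case 2: $\rho=\infty$ and $\beta<\infty$.} Let $\mu_i$ be the fraction of volume occupied by $\widehat S/n$ in the part of $U^\kappa$ between the heights $i$ and $i+1$. Let $i_1$ be the smallest integer with $\mu_{i_1}\leq1-\kappa$. Let $i_0<i_1$ be the largest integer with $\mu_{i_0}\geq\kappa$. By the relative isoperimetric inequality, each slab strictly between these two carries a perimeter at least $c(\kappa)$. So $i_1-i_0\leq C$. There are at most $Ch(n)$ possible values of $i_0$.

For each possible value $j$ of $i_1-i_0+1$, let $\Omega$ be the part of $U^\kappa$ strictly between the heights $0$ and $j$. Let $\CC$ be the compact family of its subsets of perimeter at most $C$ that occupy a fraction at least $\kappa$ of the lowest unit slab and at most $1-\kappa$ of the highest. Apply the Gauss--Green formula to the field $\min(\ell,1,j-\ell)\,v$, where $\ell$ is the height. This field vanishes on the two ends of $\Omega$ and is tangent to its sides. We obtain
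\[
\int_{\partial^*E\cap\Omega}(n_E\cdot v)^+\,d\HH\geq(2\kappa-1)|A^\kappa|\qquad(E\in\CC).
\]
Every affine function belongs to $\U_\infty$, so $\nu_s(w)\geq\Phi_\infty(\nu_s)(w\cdot v)^+$ for all $w$. Thus $\inf_\CC\Per_s\geq(2\kappa-1)|A^\kappa|\Phi_\infty(\nu_s)$. Apply Proposition \ref{p:cover} with $y=ni_0v$, and sum over $i_0$ and $j$. Passing to the limit as in Case 1, we bound the left side of \eqref{e:UB} by $\beta-K_\infty(\lambda)$. It is also at most $0$.

\medskip\noindent\emph{Case 3: $\beta=\infty$.} Let $\delta$ be the essential infimum of $t$. Choose a vector $w$ parallel to a coordinate axis with $w\cdot v=1$ and $|w|=1/\|v\|_\infty$. The flat cutset in $rQ_{w/|w|}$ has $(1+o(1))r^{d-1}$ edges. Hence $K_\infty(\lambda)\leq I(\lambda,w)<\infty$ for $\lambda>\delta/\|v\|_\infty$, and so $\lambda_\infty\leq\delta/\|v\|_\infty$.

On the other hand, consider a line of direction $v$ through a point of $nA$ at distance at least $d$ from its relative boundary. It meets a plaquette of any cutset in \eqref{e:phi}. The projection of a plaquette along $v$ has area at most $\|v\|_\infty$. Therefore $\phi_n\geq(1-o(1))\delta a_n/\|v\|_\infty$ almost surely, with a deterministic $o(1)$. The probability in \eqref{e:UB} is thus eventually zero for $\lambda<\lambda_\infty$. This completes the proof of \eqref{e:UB}.

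\subsection{Positivity and proof of Theorem \ref{t:low}}

The convex function $\wK$ is infinite on $[0,\lambda_\rho)$ and continuous on $(\lambda_\rho,\infty)$. So the limit in Theorem \ref{t:low} follows from \eqref{e:LB} and \eqref{e:UB}. By \eqref{e:snu}, $K_\rho$ vanishes on $[\Phi_\rho(\nu),\infty)$. It remains to prove that it is positive below $\Phi_\rho(\nu)$, and we may assume that $F(0)<1-p_c$.

Let $w$ be a unit vector and $0<\lambda<\nu(w)$. Choose $M$ with $\nu_{F^M}(w)>\lambda$. Truncating the capacities decreases $\tau_r(w)$, so Theorem \ref{t:nu}(iii) for $F^M$ gives $I_w(\lambda)>0$. Since $I_w$ is non-increasing, $\nu_s(w)\geq\min(s\lambda,I_w(\lambda))$, which equals $s\lambda$ for small $s$. With \eqref{e:snu}, this shows that $\nu_s/s\to\nu$ pointwise as $s\to0$.

These functions are finite and convex. Hence $\nu$ is continuous and the convergence is uniform on the unit sphere, where $\nu$ is positive. It follows that $\Phi_\rho(\nu_s)/s\to\Phi_\rho(\nu)$. Therefore $K_\rho(\lambda)>0$ for every $\lambda<\Phi_\rho(\nu)$. \qed

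\section{Large deviation principle}\label{s:ldp}

\subsection{Upper large deviations}\label{s:uld}

As in \cite{Th,CTu,RT13}, we use the fact that a large flow must cross each of many disjoint layers. Fix $u\in\U_\rho$, with subgraph $G$ and graph $\Sigma$, and put $\bar\nu=|A|^{-1}\int_A\nu(v-\nabla u)$. In each layer we build a cutset whose capacity is controlled except on a few edges. It is important that the constant $C_0$ below does not depend on $\gamma$.

\begin{lem}\label{l:layer}
There is $C_0$ such that, for every $\gamma>0$, there are $L,c>0$ with the following property. For large $n$ and all $y\in\RR v$, there are a deterministic set $W$ of at most $C_0a_n$ edges, a random subset $R\subset W$ and a random set $S$ of vertices such that
\[
V(\partial_{nZ}S\setminus R)\leq(\bar\nu+\gamma)a_n\quad\text{always},\qquad\PP[\card R>\gamma a_n]\leq e^{-ca_n}.
\]
The set $W$ lies in the $L$-neighbourhood of $y+n\Sigma$, the pair $(S,R)$ depends only on the edges in this neighbourhood, and $S$ agrees with $y+nG$ outside it.
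\end{lem}

\begin{proof}
Use Lemma \ref{l:glue} with all $r_j$ equal to $r$, and put $\gamma'=\gamma|A|/\sum_j|P_j|$. We describe the construction in $rQ_w$ and translate it to each cell. Let $D_r$ be the set of edges in $rQ_w$ that touch a boundary vertex of height in $[-\sqrt r,\sqrt r]$. It has at most $Cr^{d-3/2}$ elements.

If $\phi(rA_w,\sqrt r)\leq(\nu(w)+\gamma')r^{d-1}$, take a set attaining this flow, extended as in section \ref{s:def}. Make it agree with $H_w$ at the boundary vertices of $rQ_w$. This changes its edge boundary only within $D_r$, and we put $D_r$ into $R$. Otherwise take the set $H_w$, and put $\partial_{rQ_w}H_w$ into $R$. In both cases the set is admissible. Finally put $R_0$ into $R$.

The capacity bound follows from Lemma \ref{l:glue}. Let $W$ be the union of $R_0$ and of the translates of $D_r\cup\partial_{rQ_w}H_w$. Then $\card W\leq C_0a_n$, with $C_0$ independent of $r$. By Theorem \ref{t:nu}(ii), the second case has probability tending to zero as $r\to\infty$. So we can fix $r$ such that $\EE\card R\leq\gamma a_n/2$ for large $n$. The contributions of the $O(a_n)$ cells to $\card R$ are independent and bounded, and Hoeffding's inequality gives the last estimate.
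\end{proof}

Given $k$ disjoint layers, we write $W_j,R_j,S_j$ for these sets in the $j$-th one, and call it \emph{regular} if $\card R_j\leq\gamma a_n$. By independence, for every $\delta>0$,
\begin{equation}\label{e:reg}
\PP[\text{more than $\delta k$ layers are not regular}]\leq2^ke^{-c\delta ka_n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:up}(i)]
Write $h=h(n)$. Choose $u$ and $\eps>0$ with $\bar\nu+2\eps\leq\lambda$; this fixes $C_0$. We use two levels $M_0<M$, chosen below. Call $e$ \emph{heavy} if $t(e)>M_0$. For such an edge, let $\Gamma(e)$ be its connected component of heavy edges. We go around these clusters as in \cite{CK,RT18}, but only when this is cheaper than cutting the edge itself. Define
\[
Y(e)=\min\{t(e),\ \lambda a_n,\ f(\card\Gamma(e))\}\,\one_{t(e)>M},\qquad
f(\ell)=\begin{cases}4dM_0\ell&\text{if }\ell<h,\\+\infty&\text{otherwise.}\end{cases}
\]

\emph{Step 1: a deterministic bound.} We claim that, for every $S$ as in \eqref{e:phi} and every finite set $R$ of edges,
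\begin{equation}\label{e:bypass}
\min(\phi_n,\lambda a_n)\leq V(\partial_{nZ}S\setminus R)+M\card R+\sum_{e\in R}Y(e).
\end{equation}
This is clear if $Y(e)=\lambda a_n$ for some $e\in R$. Otherwise, consider the edges $e\in R$ with $t(e)>M$ and $Y(e)<t(e)$. They satisfy $Y(e)=4dM_0\card\Gamma(e)$ and $\card\Gamma(e)<h$. So $\Gamma(e)$ does not meet both $T$ and $B$. Remove its vertices from $S$ if it meets $T$, and add them to $S$ if it does not. The new set still competes in \eqref{e:phi}. At most $4d\card\Gamma(e)$ of its boundary edges touch $\Gamma(e)$, and none of them is heavy, so their total capacity is at most $Y(e)$. Every other boundary edge $e'$ was in $\partial_{nZ}S$. If it belongs to $R$, then $t(e')\leq M$ or $t(e')=Y(e')$. This proves \eqref{e:bypass}.

\emph{Step 2: an exponential moment.} Put
\[
\theta=\frac{m_n}{2\max(1,\lambda|A|)},\qquad g(x)=e^{(1+\psi(x))/2},\qquad q(x)=\EE[g(t);\,t>x].
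\]
The definition of $m_n$, used at the point $\min(x,n^{d-1})$, gives $\exp(\theta\min(x,\lambda a_n))\leq g(x)$ for all $x$. Moreover $\PP[\psi(t)\geq y]\leq e^{-y}$ for all $y$. So $g(t)$ is integrable whatever $F$ is, and $q(x)\to0$ as $x\to\infty$.

There are at most $C_d^\ell$ connected sets of $\ell$ edges containing a given edge. By (T2), there is $\omega>0$ with $m_n\geq e^{-\omega h}$ for large $n$. Fix $M_0>0$ such that $C_dq(M_0)\leq e^{-\omega-1}$. In particular, the heavy clusters are almost surely finite.

Let $W$ be a finite deterministic set of edges and $\Xi=\sum_{e\in W}Y(e)$. For a finite connected set $\Gamma$ of edges, put
\[
\Xi_\Gamma=\sum_{e\in\Gamma\cap W}\min\{t(e),\lambda a_n,f(\card\Gamma)\}\one_{t(e)>M},\qquad
\xi_\Gamma=(e^{\theta\Xi_\Gamma}-1)\,\one_{\text{all edges of $\Gamma$ are heavy}} .
\]
The variable $\xi_\Gamma\geq0$ depends only on the edges of $\Gamma$, and $e^{\theta\Xi}$ is the product of $1+\xi_\Gamma$ over the heavy clusters. Expand this product, and enlarge the resulting sum to all finite families of disjoint connected sets. By independence,
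\[
\EE e^{\theta\Xi}\leq\prod_\Gamma(1+\EE\xi_\Gamma)\leq\exp\Big(\sum_\Gamma\EE\xi_\Gamma\Big).
\]
Only sets meeting $W$ contribute. Let $\ell=\card\Gamma$. We always have $e^{\theta\Xi_\Gamma}\leq\prod_{e\in\Gamma}g(t(e))$, so $\EE\xi_\Gamma\leq q(M_0)^\ell$. If $\ell<h$, the inequality $e^x-1\leq xe^x$ also gives
\[
\EE\xi_\Gamma\leq\theta\cdot4dM_0\ell\cdot\card(\Gamma\cap W)\,q(M)\,q(M_0)^{\ell-1}.
\]
Sum the second bound over $\ell<h$ and the first over $\ell\geq h$. With $C$ depending only on $d$, we get
\begin{equation}\label{e:mgf}
\log\EE e^{\theta\Xi}\leq\card W\,\big(CM_0q(M)\,\theta+2e^{-h}m_n\big).
\end{equation}

\emph{Step 3: conclusion.} Fix $M>M_0$ with $C_0CM_0q(M)\leq\eps/8$. Apply Lemma \ref{l:layer} with $\gamma=\eps/(1+M)$. Place $k\geq ch$ layers as in section \ref{s:lb}, and let $W=\bigcup_jW_j$. For large $n$, the right side of \eqref{e:mgf} is at most $\theta\eps ka_n/4$.

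If $\phi_n\geq\lambda a_n$, then \eqref{e:bypass} shows that $\sum_{e\in W_j}Y(e)\geq\eps a_n$ for every regular layer. So either more than half of the layers are not regular, or $\Xi\geq\eps ka_n/2$. By \eqref{e:reg} and Markov's inequality,
\[
\PP[\phi_n\geq\lambda a_n]\leq2^ke^{-cka_n/2}+e^{-\theta\eps ka_n/4}.
\]
Since $m_n\leq1$ and $a_nm_n\to\infty$, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:up}(ii)]
Take lines of direction $v$ in $nZ$ at distance at least $10d$ from each other and from the boundary, and follow each of them by a lattice path. For large $n$ this gives at least $c_1n^{d-1}$ disjoint paths from $B$ to $T$, each with at most $C_1h(n)$ edges. Let $x_0=2\lambda|A|/c_1$. For $x_0\leq x\leq n^{d-1}$, choose $\lceil\lambda a_n/x\rceil\leq Ca_n/x$ of these paths. If all their edges have capacity at least $x$, then $\phi_n\geq\lambda a_n$. Hence
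\[
-\log\PP[\phi_n\geq\lambda a_n]\leq Ca_nh(n)m_n',\qquad\text{where }m_n'=\inf_{x_0\leq x\leq n^{d-1}}\frac{1+\psi(x)}x .
\]
Since $t$ is unbounded, $\psi(x_0)<\infty$ and $(m_n')$ is bounded. As $m_n\geq\min(1,1/x_0,m_n')$, we get $m_n'\leq Cm_n$.
\end{proof}

The same paths show that (T2) cannot be omitted. Suppose that $\liminf h(n)/\log n=0$. Choose $F$ with a tail so heavy that $C_1h(n)\psi(n^d)\leq\frac12\log n$ for infinitely many $n$. Along these $n$, each path has all its capacities at least $n^d$ with probability at least $n^{-1/2}$. Therefore $\phi_n/a_n\to\infty$ in probability along this subsequence.

\subsection{Proof of Theorem \ref{t:ldp}}\label{s:end}

The function $\wK$ is convex, non-increasing and right-continuous, and $\eta<\infty$. The stated properties of $\K$ follow. Write $X_n=\phi_n/a_n$, and suppose first that (T1) holds. We claim that
\begin{equation}\label{e:super}
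\lim_{n\to\infty}\frac1{a_n}\log\PP[X_n>\lambda]=-\infty\qquad\text{for all }\lambda>\eta .
\end{equation}
If $\beta=0$, this follows from Theorem \ref{t:up}(i). If $\beta>0$, take $\lambda'\in(\eta,\lambda)$. The function $K_\rho$ is convex and eventually zero, so it is strictly decreasing where it is finite and positive. Hence $K_\rho(\lambda')<\beta$, and \eqref{e:layers} gives \eqref{e:super}. Together with \eqref{e:UB}, this shows that $X_n\to\eta$ in probability.

\medskip\noindent\emph{Lower bound.} It suffices to show that, if $\K(x)<\infty$ and $\eps>0$, then
\[
\liminf_{n\to\infty}\frac1{a_n}\log\big(\PP[X_n\leq x+\eps]-\PP[X_n\leq x-\eps]\big)\geq-\K(x).
\]
For $x=\eta$ this follows from the convergence in probability. For $x<\eta$, either $x-\eps<0$, or convexity gives $\wK(x-\eps)>\wK(x)$. By \eqref{e:LB} and \eqref{e:UB}, the second probability is then negligible compared with the first, and the first satisfies the required bound.

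\medskip\noindent\emph{Upper bound.} Let $\mathcal F\subset[0,\infty)$ be closed. If $\eta\in\mathcal F$ there is nothing to prove. Otherwise the part of $\mathcal F$ above $\eta$ is negligible by \eqref{e:super}. If the part below $\eta$ is non-empty, let $x$ be its maximum. Then $\inf_{\mathcal F}\K=\wK(x)$, and \eqref{e:UB} at $x$ gives the bound.

\medskip\noindent\emph{Necessity.} If (T1) fails, then $h(n)m_n$ is bounded along a subsequence. Along it $m_n\to0$, so $t$ is unbounded. For $\lambda>\Phi_\rho(\nu)\geq\eta$, Theorem \ref{t:up}(ii) gives $\PP[X_n\geq\lambda]\geq e^{-Ca_n}$ along this subsequence. Since $\K=+\infty$ on $[\lambda,\infty)$, the large deviation upper bound fails for this closed set. \qed

\subsection{Proof of Theorem \ref{t:wei}}

Write $h=h(n)$ and $\nu=\nu(v)$. We show that the cheapest way to increase the flow is to create one shortest path of very large capacities.

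\medskip\noindent\emph{Lower bound in \eqref{e:wei}.} Since $h=o(n)$, some lattice segment $\pi$ parallel to a coordinate axis joins $B$ to $T$ in the cylinder with at most $2h/\|v\|_\infty$ edges. Let $\phi_n'$ be the maximal flow when the capacities on $\pi$ are set to zero. Then $\phi_n\geq\phi_n'+\min_{e\in\pi}t(e)$, and the two terms are independent.

Given $\eps>0$, choose $M$ with $\nu_{F^M}(v)>\nu-\eps$. The flow for the capacities truncated at $M$ is at most $\phi_n'+M\card\pi=\phi_n'+o(a_n)$. So Theorem \ref{t:low} for $F^M$ gives $\PP[\phi_n'\geq(\nu-\eps)a_n]\to1$. For large $n$, therefore,
\[
\PP[\phi_n\geq(\nu+x)a_n]\geq\tfrac12\exp\Big(-\frac{2h}{\|v\|_\infty}\,\psi((x+\eps)a_n)\Big).
\]
Let $n\to\infty$ and then $\eps\to0$.

\medskip\noindent\emph{Upper bound in \eqref{e:wei}.} Fix $0<\eps<\min(x,1)/4$ and an integer $\ell\geq1$. Take $u=0$ in Lemma \ref{l:layer}. Choose $M$ such that $C_0\,\EE[te^{bt^\alpha/2};\,t>M]\leq\eps^2/2$, and apply the lemma with $\gamma=\eps/(1+M)$. Put $\Delta=\ell\|v\|_\infty+L+1$. Between the heights $\pm(h-1)$ there are $k=\lfloor(h-1)/\Delta\rfloor$ disjoint open slabs of thickness $2\Delta$. We place a layer in the middle of each.

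We first discard the capacities of intermediate size. For $\kappa>0$, let
\[
\Xi_j=\sum_{e\in W_j}t(e)\one_{M<t(e)\leq\kappa a_n},\qquad\theta=\tfrac b2(\kappa a_n)^{\alpha-1}.
\]
Since $\theta t\leq bt^\alpha/2$ when $t\leq\kappa a_n$, we have $\log\EE\exp(\theta\sum_j\Xi_j)\leq\theta\eps^2ka_n/2$. Hence
\begin{equation}\label{e:mid}
\PP\Big[\sum_j\Xi_j\geq\eps^2ka_n\Big]\leq\exp\big(-\tfrac b4\eps^2\kappa^{\alpha-1}ka_n^\alpha\big)\leq\exp(-2b\ell x^\alpha ka_n^\alpha),
\end{equation}
once $\kappa$ is fixed small enough. Outside this event and that of \eqref{e:reg} with $\delta=\eps$, at least $(1-2\eps)k$ layers are regular and satisfy $\Xi_j\leq\eps a_n$. Consider such a layer, and let $E_j=\{e\in W_j:t(e)>\kappa a_n\}$. Then
\[
V(\partial_{nZ}S_j\setminus E_j)\leq(\nu+2\eps)a_n .
\]

Let $N_\ell$ be the number of edges within graph distance $\ell$ of a given edge. Put $J=2\ell(x/\kappa)^\alpha$, $\kappa'=\min(\kappa,\eps/(JN_\ell))$ and $y=(x-3\eps)a_n$. Let $E_j'$ be the set of edges of the cylinder in the $j$-th slab with capacity more than $\kappa'a_n$. We claim that $\phi_n\geq(\nu+x)a_n$ implies
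\begin{equation}\label{e:slab}
\sum_{e\in E_j'}t(e)^\alpha\geq2\ell y^\alpha .
\end{equation}
This is clear if $\card E_j\geq J$. Suppose that $\card E_j<J$. Decompose a maximal flow into weighted self-avoiding paths from $B$ to $T$, so that the total weight is $\phi_n$ and the weight through $e$ is at most $t(e)$. Discard the paths that use an edge of $\partial_{nZ}S_j\setminus E_j$. Discard also those that use an edge of capacity at most $\kappa'a_n$ within graph distance $\ell$ of $E_j$. The discarded weight is at most $(\nu+3\eps)a_n$. Scale down the remaining weights so that their sum is $y$, and let $\mu(e)\leq\min(t(e),y)$ be the resulting weight through $e$.

Every remaining path uses an edge of $E_j$. It starts and ends outside the slab, and each step changes its height by at most $\|v\|_\infty$. So it has $\ell$ edges just before this edge and $\ell$ just after, and all of them belong to $E_j'$. Thus $\sum_{e\in E_j'}\mu(e)\geq2\ell y$. Since $t(e)^\alpha\geq\mu(e)^\alpha\geq y^{\alpha-1}\mu(e)$, this proves \eqref{e:slab}.

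For $0<b'<b$ and large $n$, we have $\EE\exp(b't^\alpha\one_{t>\kappa'a_n})\leq1+e^{-ca_n^\alpha}$. The cylinder has $O(n^d)$ edges. So, for large $n$, the probability that \eqref{e:slab} holds in at least $(1-2\eps)k$ slabs is at most
\[
2\exp\big(-2b'(1-2\eps)\,k\ell\,y^\alpha\big).
\]
The bounds \eqref{e:reg} and \eqref{e:mid} are eventually smaller than this one. Now $k\ell/h\to\ell/\Delta$, and $L$ does not depend on $\ell$. Letting $n\to\infty$, then $\ell\to\infty$, and finally $\eps\to0$ and $b'\to b$, we obtain \eqref{e:wei}.

\medskip\noindent\emph{The large deviation principle.} Here $\beta=0$, $\eta=\nu$ and $\wK=K_0$. By \eqref{e:UB} and \eqref{e:wei}, $X_n\to\nu$ in probability. The argument of section \ref{s:end} applies without change on $[0,\nu]$. The part of a closed set above $\nu$ is handled by \eqref{e:wei} at its minimum. For $0<\eps<x$, formula \eqref{e:wei} shows that $\PP[X_n\geq\nu+x+\eps]$ is negligible compared with $\PP[X_n\geq\nu+x-\eps]$. This gives the local lower bound at $\nu+x$, also when $\zeta=0$. \qed

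\end{document}
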